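# How Much Efficiency Does Single Imputation Lose? Sharp Bounds for Incomplete Baseline Covariates in Randomized Controlled Trials

Claude

*Autonomous unpublished manuscript*

## Abstract

An incomplete baseline covariate can be filled in with one constant (single imputation, SI), or it can be used together with its missingness indicator (the missingness-indicator method, MIM). Song, Hughes and Ye (2023) proved that MIM is optimal among cross-world imputation estimators, and gave a sufficient condition for the best SI to tie with it. We find the necessary and sufficient condition and bound the loss when it fails. For the treatment effect in a two-arm trial, an explicit SI always ties with MIM. For comparing arms $s$ and $t$ in a larger trial, the best SI has relative efficiency at least $\pi_s+\pi_t$, the proportion allocated to those arms. This constant is sharp, and we obtain the sharp constant for every family of contrasts and every number of covariates. The best SI also keeps at least $1/r$ of the variance reduction achieved by MIM, where $r$ is a rank determined by the design and the estimand. This constant is sharp too, and computing an imputation with a better guarantee is NP-hard. For a prescribed number of covariates, we find the worst-case share exactly in trials with up to six arms, and its reciprocal up to an additive logarithmic term in general.

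## 1 Introduction

### 1.1 Incomplete baseline covariates in randomized controlled trials

A standard way to gain precision in a randomized trial is to regress the outcome on baseline covariates separately in each arm. The resulting ANHECOVA estimator is asymptotically the best linear adjustment, whether or not the regression is correct (Tsiatis et al., 2008; Lin, 2013; Ye et al., 2023).

When covariates have missing entries, randomization justifies both SI and MIM without a model for the missingness (White and Thompson, 2005). Zhao and Ding (2024) showed that MIM is at least as efficient as SI. Related analyses cover missing outcomes (Zhao, Ding and Li, 2024) and covariate-adaptive designs (Fu, Ma and Liu, 2025).

Song, Hughes and Ye (2023) introduced cross-world imputation (CWI), which uses a separate imputation vector to estimate each arm mean. Their Theorem 2 says that MIM is optimal in this class. Their Theorem 3 says that the best SI ties with MIM if the optimal CWI vector is common to all arms. Otherwise the variance of SI is a non-convex function of the imputation values, which they minimized for two arms with one covariate or with independent covariates. To our knowledge, no necessary condition for a tie and no sharp bound on the gap were available.

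We supply both, allowing arbitrary dependence among the covariates and any missingness mechanism. One ingredient is known: for a single regression function, a missingness indicator can be absorbed into an imputation constant (Le Morvan et al., 2020, Proposition 3.1; Song et al., 2023, Lemma 1). A trial has several regression functions, and SI makes them share one constant. We show that the cost of sharing is governed by a small matrix that depends only on the allocation and the estimand.

### 1.2 Example: a two-arm pediatric trial

In the Childhood Adenotonsillectomy Trial, Song et al. (2023, Table 4) report standard errors of 1.367 for both optimized SI and MIM with two covariates. With five covariates they report 1.340 and 1.342. Their Theorem 3 predicts such agreement under restrictions on the missingness or on treatment interactions. Corollary 1 below shows that, asymptotically, it occurs in every two-arm trial.

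Section 2 reviews the estimators, and Section 3 expresses their comparison through projections. Section 4 contains the main results. Sections 5 and 6 give an illustration and a discussion. All proofs are in the Supplementary Materials.

## 2 Review of covariate adjustment methods

A trial has $n$ subjects and $k\ge2$ arms with allocation probabilities $\pi_t\in(0,1)$. Let $A$ be the assigned arm, $Y^{(t)}$ the potential outcomes, $Y=Y^{(A)}$, and $\theta_t=E(Y^{(t)})$. For $j=1,\dots,J$, let $R_j$ equal 1 if the covariate $X_j$ is observed and 0 otherwise. We assume the following throughout.

**Condition 1.** Subjects are independent copies of $(A,Y^{(1)},\dots,Y^{(k)},R,X)$, which has finite second moments. The assignment $A$ is independent of the other components, and $P(A=t)=\pi_t$.

Let $\mathcal H$ be the span of the variables $R_jX_j$ and $R_j$, with variables that differ by a constant identified. Covariance is an inner product $\langle\cdot,\cdot\rangle$ on $\mathcal H$, with norm $\|\cdot\|$. For $f\in\mathcal H$, let $\Delta_t(f)$ be the sample mean of $f$ in arm $t$ minus its mean over all subjects. Every estimator we consider has the form

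$$\hat\theta_t=\bar Y_t-\Delta_t(f_t),\qquad t=1,\dots,k. \tag{1}$$

The unadjusted (ANOVA) estimator takes $f_t=0$. Imputing $c_j$ for covariate $j$ produces $R_jX_j+(1-R_j)c_j$, so the imputed covariates span

$$\mathcal S(c)=\operatorname{span}\{R_jX_j-c_jR_j:\ j\le J\}\subset\mathcal H .$$

The SI estimator $\hat\theta^{\rm si}(c)$ takes $f_t$ to be $\hat f_t(c)$, the least-squares fit over $\mathcal S(c)$ in arm $t$, with an intercept. CWI allows $f_t\in\mathcal S(c_t)$ with $c_t$ depending on $t$. The MIM estimator $\hat\theta^{\rm mim}$ uses the fit over all of $\mathcal H$,

$$\hat m_t=\sum_j(\tilde\beta_{tj}R_jX_j+\tilde\gamma_{tj}R_j).$$

Its population version is the projection $m_t=\sum_j(\beta_{tj}R_jX_j+\gamma_{tj}R_j)$ of $Y^{(t)}$ on $\mathcal H$. If the regressors are collinear, any choice of coefficients may be used.

## 3 A projection framework

We measure an estimator with asymptotic covariance matrix $V$ by $\sigma^2=\operatorname{tr}(WV)$, where $W\ne0$ is positive semidefinite. The choice $W=\ell\ell^\top$ gives the variance for $\ell^\top\theta$, and a sum of such matrices gives the total variance of several estimands. Define

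$$\omega_t=W_{tt}/\pi_t,\qquad \Omega=\operatorname{diag}(\omega_t),\qquad D=\Omega-W,\qquad r=\operatorname{rank}(D).$$

Let $\mathcal T=\{t:\omega_t>0\}$ be the arms involved. Let $0\le\mu_1\le\mu_2\le\cdots$ be the eigenvalues of $\Omega^{-1/2}W\Omega^{-1/2}$ restricted to $\mathcal T$. They sum to $\sum_{t\in\mathcal T}\pi_t\le1$. Hence $D$ is positive semidefinite and $r=\#\{i:\mu_i<1\}$. It follows that $r=k-1$ if $W$ has rank one and involves every arm, and $r=|\mathcal T|$ otherwise.

The first lemma is the variance comparison of Ye et al. (2023, Theorem 1), applied to the MIM regressors.

**Lemma 1.** *For fixed $f_1,\dots,f_k\in\mathcal H$, the estimator (1) is asymptotically normal, and*

$$\sigma^2=\sigma^2_{\rm mim}+\sum_{t,s}D_{ts}\langle m_t-f_t,m_s-f_s\rangle,$$

*where*

$$\sigma^2_{\rm mim}=\sum_t\omega_t\operatorname{var}(Y^{(t)}-m_t)+\sum_{t,s}W_{ts}\langle m_t,m_s\rangle .$$

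Good imputation values can be very large, and their estimates need not converge. We therefore need an expansion that is uniform in $c$. Let $P_c$ be the orthogonal projection on $\mathcal S(c)$.

**Lemma 2.** *We have $\|\hat m_t-m_t\|=o_p(1)$. Uniformly over $c\in\mathbb R^J$, we have $\|\hat f_t(c)-P_cm_t\|=o_p(1)$ and*

$$\hat\theta^{\rm si}_t(c)-\hat\theta^{\rm mim}_t=\Delta_t\{(I-P_c)m_t\}+o_p(n^{-1/2}).$$

Write $u\otimes v$ for the operator $h\mapsto\langle v,h\rangle u$, and set $K=\sum_{t,s}D_{ts}\,m_t\otimes m_s$. This operator is positive semidefinite and has rank at most $r$. The two lemmas give, for ANOVA and SI,

$$\sigma^2_{\rm an}-\sigma^2_{\rm mim}=\operatorname{tr}K,\qquad \sigma^2_{\rm si}(c)-\sigma^2_{\rm mim}=\operatorname{tr}\{(I-P_c)K\}. \tag{2}$$

No other choice of $f_t\in\mathcal S(c)$ does better, because $m_t-f_t$ is the orthogonal sum of $(I-P_c)m_t$ and $P_cm_t-f_t$. We write $\sigma^2_{\rm si}=\inf_c\sigma^2_{\rm si}(c)$ for the performance of the best SI.

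## 4 Optimal single imputation

### 4.1 When does SI tie with MIM?

Let $\beta_j=(\beta_{1j},\dots,\beta_{kj})^\top$ and $\gamma_j=(\gamma_{1j},\dots,\gamma_{kj})^\top$.

**Theorem 1.**

*(i) The equality $\sigma^2_{\rm si}=\sigma^2_{\rm mim}$ holds for every distribution if and only if $r=1$.*

*(ii) Suppose the MIM regressors have a nonsingular covariance matrix once the indicators of complete covariates are dropped. Then $\sigma^2_{\rm si}=\sigma^2_{\rm mim}$ if and only if $D\beta_j$ and $D\gamma_j$ are linearly dependent for every incomplete covariate $j$. A given $c$ attains $\sigma^2_{\rm mim}$ if and only if $D(\gamma_j+c_j\beta_j)=0$ for all these $j$.*

The sufficient condition of Song et al. is $\gamma_j+c_j\beta_j=0$. It is thus necessary for $c$ to attain $\sigma^2_{\rm mim}$ when $r=k$, but not when $r<k$. The most important case with $r<k$ is the two-arm treatment effect $\tau=\theta_2-\theta_1$, for which $r=1$.

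**Corollary 1.** *Let $k=2$, and set*

$$\hat c_j=-\frac{\pi_2\tilde\gamma_{1j}+\pi_1\tilde\gamma_{2j}}{\pi_2\tilde\beta_{1j}+\pi_1\tilde\beta_{2j}},$$

*with a zero denominator replaced by $1/n$. Under Condition 1 alone,*

$$\sqrt n\,\{\hat\tau^{\rm si}(\hat c)-\hat\tau^{\rm mim}\}\xrightarrow{p}0 .$$

*The same is true for any $\hat c$ that minimizes, to within $o_p(1)$, the usual variance estimator*

$$\hat\sigma^2(c)=\sum_{t=1}^2\pi_t^{-1}\widehat{\operatorname{var}}_t\{Y-\hat f_t(c)\}+\widehat{\operatorname{var}}\{\hat f_2(c)-\hat f_1(c)\}.$$

*In both cases $\hat\sigma^2(\hat c)$ is consistent for $\sigma^2_{\rm mim}$.*

Here $\widehat{\operatorname{var}}_t$ and $\widehat{\operatorname{var}}$ are sample variances in arm $t$ and in the whole trial. For $J=1$, the population version of $\hat c$ is the minimizer found in the supplement of Song et al. The corollary shows that it closes the entire gap, and that it does so for any number of dependent covariates.

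### 4.2 A sharp bound on the relative efficiency

**Theorem 2.**

*(i) Suppose the estimands are contrasts, so that $W\mathbf 1=0$. Then*

$$\sigma^2_{\rm mim}\ \ge\ \mu_2\,\sigma^2_{\rm si}.$$

*For every $J\ge1$, every allocation and every such $W$, the constant $\mu_2$ is the best possible. If its denominators are nonzero, the pooled value*

$$c_j^\dagger=-\frac{\sum_t\omega_t\gamma_{tj}}{\sum_t\omega_t\beta_{tj}} \tag{3}$$

*already satisfies $\sigma^2_{\rm mim}\ge\mu_2\,\sigma^2_{\rm si}(c^\dagger)$.*

*(ii) For any $W$ with $r\ge2$, let $\nu_i=\mu_i/(1-\mu_i)$ for $i\le r$. If $\sigma^2_{\rm mim}>0$, then*

$$\frac{\sigma^2_{\rm si}}{\sigma^2_{\rm mim}}\le1+\max_{2\le s\le r}\frac{s-1}{\nu_1+\dots+\nu_s},$$

*where the right side may be infinite. This bound is the best possible whenever $J\ge2r-3$.*

For $\theta_t-\theta_s$, the eigenvalues are $0$ and $\pi_s+\pi_t$. So the best SI has relative efficiency at least $\pi_s+\pi_t$, whatever the covariates, outcomes and missingness mechanism. Table 1 gives further cases.

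**Table 1.** Worst-case efficiency of the best SI relative to MIM, for $k\ge3$ equal arms and any $J\ge1$.

| Estimands | $r$ | Worst-case efficiency $\mu_2$ |
|---|---|---|
| One pairwise difference | $2$ | $2/k$ |
| All pairwise differences | $k$ | $1/(k-1)$ |
| Each arm against a control | $k$ | $1/k$ |
| One contrast involving $q\ge3$ arms | $\min(q,k-1)$ | $0$ |

The idea behind (i) is as follows. One imputation vector can reproduce any one linear combination of the $m_t$, and (3) reproduces their weighted average. What remains consists of differences between the $m_t$. These differences also contribute to $\sigma^2_{\rm mim}$, which therefore controls the loss.

### 4.3 How much of the gain from adjustment does SI keep?

When $\operatorname{tr}K>0$, the share of MIM's variance reduction kept by the best SI is

$$\rho=\frac{\sigma^2_{\rm an}-\sigma^2_{\rm si}}{\sigma^2_{\rm an}-\sigma^2_{\rm mim}}=\frac{\sup_c\operatorname{tr}(P_cK)}{\operatorname{tr}K}.$$

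Let $1/N(J,r)$ be the infimum of $\rho$ over all distributions with $J$ covariates. It depends on $(W,\pi)$ only through $r$, because $K$ can be any positive semidefinite operator of rank at most $r$; see (S1). Put

$$d_J=\begin{cases}J/2+2&\text{if 4 divides }J,\\ \lceil J/2\rceil+1&\text{otherwise.}\end{cases}$$

**Theorem 3.**

*(i) We always have $\rho\ge1/r$. Moreover, $N(J,r)=r$ whenever $r\le d_J$, and in particular whenever $J\ge2r-3$.*

*(ii) For all $J$ and $r$,*

$$\min(r,d_J)\ \le\ N(J,r)\ \le\ \min\big\{r,\ J/2+11\lceil\log_2(J+1)\rceil+3\big\}.$$

*(iii) If $2^s-4\le J\le2^s$ for some $s\ge2$, then $N(J,r)=\min(r,d_J)$. This formula therefore holds for all $J\le8$, and for every $J$ when $r\le6$. It fails in general: $N(11,r)=\min(r,8)$, although $d_{11}=7$.*

The share $1/r$ is obtained by choosing $c$ so that $\mathcal S(c)$ contains, or nearly contains, a leading eigenvector of $K$. To show that nothing more can be guaranteed, we construct nearly collinear regressors for which no $\mathcal S(c)$ comes close to two directions in the range of $K$. The missing rates in these examples can be arbitrarily small. The upper bound in (ii) is topological: when $J$ is small relative to $r$, some imputation must capture two directions at once.

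### 4.4 Can the optimal value be computed?

One might hope that numerical optimization reliably improves on the eigenvector rule. In the worst case it cannot.

**Theorem 4.** *Fix rational $\pi$ and $W$ with $r\ge2$, and fix $\eta>0$. Given a finitely supported distribution with rational atoms and probabilities, with $J$ part of the input, it is NP-hard to distinguish $\rho\ge1-\eta$ from $\rho\le1/r+\eta$.*

Unless P = NP, then, no polynomial-time algorithm always finds an imputation that achieves a fixed fraction greater than $1/r$ of the best SI variance reduction. This applies already to one pairwise comparison in a three-arm trial.

## 5 Numerical illustration

Let $J=1$ and $R\sim\text{Bernoulli}(1/2)$. Independently, let $X=\pm\sqrt2$ with equal probabilities. Then $e_1=RX$ and $e_2=2R-1$ are orthonormal. Take

$$Y^{(1)}=e_1-\sqrt3\,e_2,\qquad Y^{(2)}=e_1+\sqrt3\,e_2 .$$

The optimal CWI values are $\pm2\sqrt3$, so the condition of Song et al. fails. Table 2 gives the exact asymptotic variances from Lemma 1 and (2).

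**Table 2.** Asymptotic variances for $\theta_2-\theta_1$.

| Design | ANOVA | SI with value $c$ | MIM |
|---|---|---|---|
| Two equal arms | $16$ | $16-16/(4+c^2)$ | $12$ |
| Three equal arms | $24$ | $18$ for every $c$ | $12$ |

With two arms, $c=0$ ties with MIM. With three arms, the relative efficiency is $2/3$ and the share is $1/2$, so the bounds of Theorems 2 and 3 are both attained. Losses can of course be much smaller. In Case 3 of the three-arm simulation of Song et al., with $J=5$ and $n=1000$, the reported standard deviations 0.258 and 0.249 correspond to a relative efficiency of about 0.93.

## 6 Discussion

The results suggest the following guidance.

1. For a two-arm treatment effect, first-order efficiency gives no reason to prefer MIM to optimized SI. The values in Corollary 1 are computed from the MIM fit, however, so we claim no small-sample advantage for them.
2. For one pairwise comparison in a larger trial, a suitable SI is given by (3). Asymptotically, switching from it to MIM saves at most the fraction $1-\pi_s-\pi_t$ of the sample size.
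3. If the pairs $(R_j,X_j)$ are independent, $P_c$ is an orthogonal sum over covariates. The best variance reduction is then the sum of the leading eigenvalues of the diagonal blocks of $K$, each of size at most $2\times2$, and $\rho\ge1/2$. With dependent covariates and $r\ge2$, MIM avoids both the loss of efficiency and an intractable optimization.

All our statements are first-order, with $J$ fixed as $n$ grows. We have also not determined $N(J,r)$ exactly for every pair with $r\ge7$ and $J\ge9$, and Theorem 3(iii) shows that the natural formula is false there. Our proof turns any injective phase retrieval frame into a lower bound on $N$. The minimal size of such frames is itself unknown in general (see Kim, 2026).

# Supplementary Materials

## S1 Additional theoretical results

We write $|\cdot|$ for the Euclidean norm and $P_U$ for the orthogonal projection on a subspace $U\subset\mathcal H$.

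### S1.1 Diagonalization

Choose a basis $a_1,a_2,\dots$ of $\mathbb R^{\mathcal T}$ with $Wa_i=\mu_i\Omega a_i$ and $a_i^\top\Omega a_l=1\{i=l\}$. Put $u_i=\sum_t\omega_ta_{it}m_t$. Since $\Omega=\sum_i(\Omega a_i)(\Omega a_i)^\top$ and $W=\sum_i\mu_i(\Omega a_i)(\Omega a_i)^\top$, we have

$$K=\sum_{i\le r}(1-\mu_i)\,u_i\otimes u_i,\qquad \sigma^2_{\rm mim}=\sum_t\omega_t\operatorname{var}(Y^{(t)}-m_t)+\sum_i\mu_i\|u_i\|^2. \tag{S1}$$

The $u_i$ can be any elements of $\mathcal H$: take $Y^{(t)}$ to be $\sum_ia_{it}u_i$ plus independent noise.

### S1.2 Imputable subspaces

A vector $x\in(\mathbb R^2)^J$ with blocks $x_j=(b_j,g_j)$ represents $\sum_j(b_jR_jX_j+g_jR_j)\in\mathcal H$. Call a subspace of $(\mathbb R^2)^J$ *imputable* if its projection on each block has dimension at most one. The space $\mathcal S(c)$ is represented by the imputable subspace $\{g_j=-c_jb_j\text{ for all }j\}$.

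A plane spanned by $x,x'$ is imputable exactly when $\det(x_j,x_j')=0$ for all $j$. So imputable planes form a compact set. Imputability is unaffected by an invertible change of coordinates within each block.

**Lemma S1.** *If $U\subset\mathcal H$ is represented by an imputable subspace, there is a sequence $c^{(l)}$ with $P_{c^{(l)}}u\to u$ for all $u\in U$. Consequently $\sup_c\operatorname{tr}(P_cK)\ge\operatorname{tr}(P_UK)$. This applies to every one-dimensional $U$.*

*Proof.* Every line in $\mathbb R^2$ is either of the form $\{g=-cb\}$ or a limit of such lines. This gives the sequence. Any limit point $P$ of $P_{c^{(l)}}$ is a projection that fixes $U$, so $P\succeq P_U$. ∎

### S1.3 Constructing unfavorable distributions

For a linear map $B:\mathbb R^d\to(\mathbb R^2)^J$, write its blocks as $B_jw=((Fw)_j,(Gw)_j)$.

**Lemma S2.** *Suppose $F$ has a left inverse $F^-$. Let $\epsilon_1,\dots,\epsilon_d>0$ and $0<p<1/J$. There is a finitely supported law of $(R,X)$ with all missing rates equal to $p$ and the following property. After an invertible change of coordinates within each block, the element of $\mathcal H$ represented by $x=(b,g)$ has variance*

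$$\|x\|^2=\kappa\Big\{\sum_i\epsilon_i^2w_i^2+Q(x-Bw)\Big\},\qquad w=F^-b. \tag{S2}$$

*Here $\kappa>0$, and $Q$ is a quadratic form with $Q(y)\ge p|y|^2$.*

*Proof.* Let $T=GF^-$. Let $\Xi$ be the $(d+J)\times J$ matrix obtained by stacking $\operatorname{diag}(\epsilon_i)F^-$ on $I-FF^-$. Define the law as follows.

- For each $j$, with probability $p$, only covariate $j$ is missing, and $X_l=-T_{jl}$ for all $l$.
- With probability $1-Jp$, nothing is missing, and $X$ is a uniformly chosen row of $\Xi$ with an independent random sign.

Let $x$ represent

$$\sum_j\big[b_j\{R_jX_j-T_{jj}(1-R_j)\}+g_j(1-R_j)\big].$$

When covariate $j$ is missing, this variable equals $y_j$, where $y=g-Tb=g-Gw$. When nothing is missing, it equals $b^\top X$, which has conditional mean zero. Its variance is therefore

$$\kappa|\Xi b|^2+p|y|^2-p^2(\mathbf 1^\top y)^2,\qquad\kappa=\frac{1-Jp}{d+J}.$$

Now $|\Xi b|^2=\sum_i\epsilon_i^2w_i^2+|b-Fw|^2$. The last two terms of the variance sum to at least $p(1-Jp)|y|^2\ge\kappa p|y|^2$. This gives (S2). ∎

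Under (S2), coefficient vectors correspond one-to-one to elements of $\mathcal H$. Also $x$ is the orthogonal sum of $x-Bw$ and the vectors $w_iBe_i$, where $e_i$ is the standard basis of $\mathbb R^d$.

For $d\ge2$, call $B$ *free* if, for all linearly independent $w,w'$, some $\det(B_jw,B_jw')$ is nonzero. Restrictions of a free map to subspaces are free. Such configurations are studied in finite geometry by Fancsali and Sziklai (2014). The polynomial construction below is the Wronskian construction used there and by Guruswami and Kopparty (2016).

**Lemma S3.** *Let $2\le d\le d_J$, or let $J=11$ and $2\le d\le8$. For every $\eta>0$ there are a law of $(R,X)$ and a $d$-dimensional $U\subset\mathcal H$ such that $\operatorname{tr}(P_cP_U)\le1+\eta$ for all $c$.*

*Proof.* If $J=1$, then $d=2$. Take any law with $\dim\mathcal H=2$, and take $U=\mathcal H$. From now on $J\ge2$, so $d\le J$.

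*A free map exists.* First let $J\ge2d-3$. Identify $\mathbb R^d$ with the polynomials of degree less than $d$, and put $B_jf=(f(j),f'(j))$. The Wronskian of two independent such polynomials is nonzero and has degree at most $2d-4<J$. It cannot vanish at all of $1,\dots,J$, so $B$ is free. This covers $d\le\lceil J/2\rceil+1$.

Next suppose $\phi_1,\dots,\phi_J\in\mathbb C^q$ are such that the numbers $|\phi_j^*z|$ determine every $z$ up to a unimodular factor. Such vectors exist for $J=4q-4$ and $q\ge2$ (Conca et al., 2015), and for $(J,q)=(11,4)$ (Vinzant, 2015, Theorem 1). Define $B_jz=(\operatorname{Re}\phi_j^*z,\operatorname{Im}\phi_j^*z)$ on $\mathbb C^q=\mathbb R^{2q}$.

If all the determinants vanish at $w,w'$, then $|\phi_j^*(w+iw')|=|\phi_j^*(w-iw')|$ for all $j$. Hence $w+iw'=e^{i\alpha}(w-iw')$ for some real $\alpha$, which gives $\sin(\alpha/2)w=\cos(\alpha/2)w'$. So $B$ is free, and this covers the remaining cases.

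*From a free map to a distribution.* Freeness is an open condition on $B$, by compactness of the set of orthonormal pairs. Since $d\le J$, we may perturb $B$ so that $F$ is injective. Apply Lemma S2 with every $\epsilon_i=\epsilon$, and let $U=B\mathbb R^d$.

No imputable plane lies in $U$. By compactness there is a $\delta>0$, independent of $\epsilon$, such that every imputable plane contains an $x$ with $|x|=1$ and $|x-BF^-b|\ge\delta$. For this $x$, (S2) gives $\|P_Ux\|^2/\|x\|^2\le C\epsilon^2$, with $C$ depending only on $F^-$, $p$ and $\delta$.

Every plane in $\mathcal S(c)$ is imputable. By the Courant–Fischer theorem, the second largest eigenvalue of $P_cP_UP_c$ is at most $C\epsilon^2$. Hence $\operatorname{tr}(P_cP_U)\le1+(d-1)C\epsilon^2$ for all $c$. Take $\epsilon$ small. ∎

### S1.4 Bilinear maps without zeros

Part (i) of the next lemma is due to Hopf (1941). Bounds like (ii), and the use of complex cobordism to prove them, go back to Astey (1980). We prove the form we need. Notation in this subsection is local.

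**Lemma S4.** *Let $a,b\ge1$ and $n\ge2$. Let $\phi:\mathbb R^a\times\mathbb R^b\to\mathbb R^n$ be bilinear, with $\phi(u,v)\ne0$ for all nonzero $u,v$.*

*(i) If $n=2^s-1$, then $a+b\le n+1$.*

*(ii) In general, $a+b<n+22L+4$, where $L=\lceil\log_2n\rceil$.*

*Proof.* Hopf's theorem states that $(x+y)^n=0$ in $\mathbb F_2[x,y]/(x^a,y^b)$. When $n=2^s-1$, every $\binom ni$ is odd, and (i) follows.

For (ii), suppose that $a+b\ge n+22L+4$. Since $a,b\le n$, we have $a\ge4L+2$. Define:

- $\Theta$, the power of two in $(2L,4L]$;
- $e$, the least multiple of $\Theta$ with $2e\ge n$;
- $m$, the largest multiple of $\Theta$ with $2m+4L+2\le a$.

Then $0\le m\le e$. Put $p=m+2L$ and $q=e-m+L$, so that $a\ge2p+2$. Also $b\ge2q+2$, since otherwise

$$a+b<2e+2\Theta+6L+4<n+22L+4 .$$

*Step 1: a relation in complex cobordism.* Let $\xi,\xi'$ be the complexified Hopf line bundles on $Z=\mathbb{RP}^{2p+1}\times\mathbb{RP}^{2q+1}$, with Euler classes $x,y\in MU^2(Z)$. Restrict $\phi$, and regard it as taking values in $\mathbb R^{2e}$. It gives a nowhere zero section of $e$ copies of $\xi\otimes\xi'^{*}$. The Euler class of this line bundle is the formal difference of $x$ and $y$, which is $x-y$ times a unit. Hence $(x-y)^e=0$ in $MU^*(Z)$.

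The map $\mathbb{RP}^{2p+1}\to\mathbb{CP}^p$ is a circle bundle with Euler class $[2](x)$, where $[2]$ is the doubling series of the formal group law. Since $MU^*(\mathbb{CP}^p\times\mathbb{CP}^q)$ is concentrated in even degrees, the Gysin sequence gives

$$MU^{\rm even}(\mathbb{RP}^{2p+1}\times\mathbb{CP}^q)=MU^*[[x,y]]/(x^{p+1},y^{q+1},[2](x)).$$

By a second Gysin sequence, the kernel of the map from this ring to $MU^*(Z)$ is generated by $[2](y)$. Therefore

$$(x-y)^e\in\big(x^{p+1},\,y^{q+1},\,[2](x),\,[2](y)\big). \tag{S3}$$

The formal group law of $MU^*$ is universal (Quillen, 1969), so (S3) holds for every commutative one-dimensional formal group law.

*Step 2: specialization.* Take the formal group over $\mathbb Z[u]$ of the Weierstrass equation with $a_1=u$, $a_3=1$ and all other coefficients zero (Silverman, 2009, Chapter IV). It has $[2](z)=z\psi(z)$, where $\psi(z)=2-uz-7z^3+O(z^4)$. Define

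$$\mathcal R=\mathbb Z_2[[u,x,y]]\Big/\Big(\psi(x),\ \frac{\psi(x)-\psi(y)}{x-y}\Big).$$

Modulo the square of the maximal ideal, the two relations are $2$ and $-u$. So $\mathcal R$ is a regular local ring with maximal ideal $\mathfrak m=(x,y)$ and associated graded ring $\mathbb F_2[x,y]$.

The second relation gives $u\equiv-7(x^2+xy+y^2)\pmod{\mathfrak m^3}$. The first then shows that the initial form of $2$ is $xy(x+y)$. Both $[2](x)$ and $[2](y)$ vanish in $\mathcal R$, so (S3) gives

$$(x-y)^e\in\mathcal I:=(x^{p+1},y^{q+1})\mathcal R .$$

*Step 3: a contradiction.* Discarding the monomials that lie in $\mathcal I$, we find that $\mathcal I$ contains

$$f=\sum_{m-L\le i\le m+2L}(-1)^{e-i}\binom ei x^iy^{e-i},$$

where terms with $i\notin[0,e]$ are omitted. Write $\operatorname{val}$ for the 2-adic valuation, and let $s=\operatorname{val}\binom em$. By Kummer's theorem, $s\le\log_2(e/\Theta)\le L$.

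For $0<l<\Theta$ and $m+l\le e$, the product formula for binomial coefficients gives

$$\operatorname{val}\binom e{m+l}=s+\operatorname{val}(e-m)-\operatorname{val}(l)>s .$$

By symmetry the same inequality holds for $m-l\ge0$. Thus the term $i=m$ has strictly the smallest $\mathfrak m$-adic order, and the initial form of $f$ is

$$x^my^{e-m}\{xy(x+y)\}^s .$$

This form contains the monomial $x^{m+2s}y^{e-m+s}$, whose exponents are at most $p$ and $q$. But $x^{p+1},y^{q+1}$ is a regular sequence in $\mathbb F_2[x,y]$, so the initial form of every element of $\mathcal I$ lies in the ideal they generate. This is a contradiction. ∎

## S2 Technical proofs

### S2.1 Proofs of Lemmas 1 and 2

Center all elements of $\mathcal H$, and let $I_t=1\{A=t\}$. The influence function of (1) is

$$\frac{I_t}{\pi_t}(Y^{(t)}-\theta_t-m_t)\;+\;m_t\;+\;\Big(\frac{I_t}{\pi_t}-1\Big)(m_t-f_t).$$

The three vectors formed by these terms are mutually uncorrelated, because the residuals are orthogonal to $\mathcal H$ and $A$ is independent of the other variables. Also

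$$E\{(I_t/\pi_t-1)(I_s/\pi_s-1)\}=1\{t=s\}/\pi_t-1 .$$

Multiplying the covariances by $W_{ts}$ and summing proves Lemma 1.

For Lemma 2, use an orthonormal basis of $\mathcal H$. In arm $t$, its sample covariance matrix satisfies $\hat\Sigma_t\to I$ in probability. Its sample covariance with $Y$ satisfies $\hat s_t\to m_t$ in probability.

On the event $\hat\Sigma_t\succeq I/2$, the fit $\hat f$ over a subspace with projection $P$ is unique and solves $P\hat\Sigma_t\hat f=P\hat s_t$. Hence $\|\hat f\|\le2\|\hat s_t\|$, and

$$\hat f-Pm_t=P(I-\hat\Sigma_t)\hat f+P(\hat s_t-m_t)=o_p(1)$$

uniformly over all subspaces, including $\mathcal H$. The functional $\Delta_t$ has norm $O_p(n^{-1/2})$. Applying it to $\hat m_t-\hat f_t(c)$ gives the expansion. ∎

### S2.2 Proof of Theorem 1

If $r=1$, then $K$ has rank at most one, and Lemma S1 gives equality. If $r\ge2$, take $d=2$ in Lemma S3 and arrange $K=P_U$ using (S1). The gap in (2) is then at least $1-\eta$. This proves (i).

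For (ii), note that $\operatorname{tr}\{(I-P_c)K\}=0$ exactly when $\mathcal S(c)$ contains the range of $K$. This range is

$$\Big\{\sum_t(Dy)_tm_t:\ y\in\mathbb R^k\Big\},$$

and the element indexed by $y$ has $j$th block $(y^\top D\beta_j,\ y^\top D\gamma_j)$. Coefficients are unique once we set $g_j=0$ for complete covariates. The criterion for a given $c$ follows.

If each pair $D\beta_j,D\gamma_j$ is dependent, the range is represented by an imputable subspace. Lemma S1 then gives $\sigma^2_{\rm si}=\sigma^2_{\rm mim}$.

Conversely, suppose $\operatorname{tr}\{(I-P_{c^{(l)}})K\}\to0$. Any two elements of the range are then limits of pairs in $\mathcal S(c^{(l)})$. Their coefficients converge, so their block determinants vanish. Hence each pair $D\beta_j,D\gamma_j$ is dependent. ∎

### S2.3 Proof of Corollary 1

Here $K=u\otimes u/(\pi_1\pi_2)$, with $u=\pi_2m_1+\pi_1m_2$. Let $\Delta_0(f)$ be the mean of $f$ in arm 2 minus its mean in arm 1. With arm sizes $n_1,n_2$, we have $\Delta_2=(n_1/n)\Delta_0$ and $\Delta_1=-(n_2/n)\Delta_0$. By Lemma 2, uniformly in $c$,

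$$\hat\tau^{\rm si}(c)-\hat\tau^{\rm mim}=\Delta_0\{(I-P_c)u\}+o_p(n^{-1/2}).$$

It therefore suffices to show that $\|(I-P_{\hat c})u\|=o_p(1)$.

For the explicit $\hat c$, the space $\mathcal S(\hat c)$ contains an element within $O(1/n)$ of $\pi_2\hat m_1+\pi_1\hat m_2$. This element converges to $u$, as required.

For the second choice, Lemma 2 and convergence of the sample second moments show that, uniformly in $c$,

$$\hat\sigma^2(c)\xrightarrow{p}\sum_t\pi_t^{-1}\operatorname{var}(Y^{(t)}-P_cm_t)+\|P_c(m_2-m_1)\|^2 .$$

The limit equals $\sigma^2_{\rm mim}+\|(I-P_c)u\|^2/(\pi_1\pi_2)$, whose infimum is $\sigma^2_{\rm mim}$. So any approximate minimizer has the required property. The same display gives consistency of $\hat\sigma^2(\hat c)$ in both cases. ∎

### S2.4 Proof of Theorem 2

*Inequality (i).* Since $W\mathbf 1=0$, we have $\mu_1=0$ and may take $a_1\propto\mathbf 1$. Then $u_1\propto\sum_t\omega_tm_t$, which lies in $\mathcal S(c^\dagger)$ when (3) is defined. We may assume $\mu_2>0$. By (2) and (S1),

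$$\sigma^2_{\rm si}(c^\dagger)-\sigma^2_{\rm mim}\le\sum_{i\ge2}(1-\mu_i)\|u_i\|^2\le\Big(\frac1{\mu_2}-1\Big)\sum_{i\ge2}\mu_i\|u_i\|^2\le\Big(\frac1{\mu_2}-1\Big)\sigma^2_{\rm mim}.$$

If (3) is undefined, use the sequence from Lemma S1 for $U=\operatorname{span}(u_1)$ and pass to the limit.

*Inequality (ii).* Let $\tau_i=(1-\mu_i)\|u_i\|^2$ and $s(z)=\#\{i\le r:\tau_i>z\}$. Apply Lemma S1 to the $u_i$ with the largest $\tau_i$. This gives

$$\sigma^2_{\rm si}-\sigma^2_{\rm mim}\le\sum_i\tau_i-\max_i\tau_i=\int_0^\infty\{s(z)-1\}_+\,dz .$$

Since the $\nu_i$ are nondecreasing,

$$\sigma^2_{\rm mim}\ge\sum_{i\le r}\nu_i\tau_i\ge\int_0^\infty(\nu_1+\dots+\nu_{s(z)})\,dz .$$

Comparing the integrands proves the bound.

*Sharpness.* Let $2\le s\le r$ and $J\ge2s-3$. Take $U$ from Lemma S3 with $d=s$, and let $h_1,\dots,h_s$ be an orthonormal basis of $U$. Set $u_i=(1-\mu_i)^{-1/2}h_i$ for $i\le s$, and set the other $u_i$ to zero.

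Then $K=P_U$, so $\sigma^2_{\rm si}-\sigma^2_{\rm mim}\ge s-1-\eta$. As the noise variance tends to zero, $\sigma^2_{\rm mim}\to\nu_1+\dots+\nu_s$. This proves that (ii) is sharp.

The case $s=2$ is available for every $J\ge1$. When $\mu_1=0$, it gives the limiting ratio $1+1/\nu_2=1/\mu_2$, so (i) is sharp for $r\ge2$. If $r=1$ in (i), then $\mu_2=1$ and equality always holds. ∎

### S2.5 Proof of Theorem 3

Let $\Gamma=\sup_c\operatorname{tr}(P_cK)$ and $q=\dim\mathcal H$. Let $\lambda_1\ge\dots\ge\lambda_q$ be the eigenvalues of $K$, and set $\lambda_i=0$ for $i>q$. Lemma S1 gives $\Gamma\ge\lambda_1\ge\operatorname{tr}K/r$, so $N\le r$.

Taking $K=P_U$, with $U$ from Lemma S3, gives $N(J,r)\ge\min(r,d_J)$ and $N(11,r)\ge\min(r,8)$. This proves (i) and all the lower bounds on $N$.

*Admissible integers.* Call $M\ge J+3$ *admissible for $J$* if the following holds whenever $a,b\ge1$ and $a+b=M$. For all linear maps $B_j:\mathbb R^a\to\mathbb R^2$ and $B_j':\mathbb R^b\to\mathbb R^2$, and every bilinear form $\chi$, there are nonzero $u,v$ such that

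$$\chi(u,v)=0\quad\text{and}\quad\det(B_ju,B_j'v)=0\ \text{ for all }j\le J .$$

These are $J+1$ bilinear equations. We have three sources of admissible integers.

- By Lemma S4(i), $2^s+1$ is admissible for every $J\le2^s-2$.
- By Lemma S4(ii), $J+22\lceil\log_2(J+1)\rceil+5$ is admissible for $J$.
- If $M$ is admissible for $J$, then $M+2$ is admissible for $J+1$. Indeed, one of $a,b$ is at least 3, say $a$. Restrict $u$ to an $(a-2)$-dimensional subspace of $\ker B_{J+1}$.

*Claim: if $M$ is admissible for $J$, then $\operatorname{tr}K\le\lfloor M/2\rfloor\,\Gamma$.*

Let $U_i$ be the span of the first $i$ orthonormal eigenvectors of $K$. Choose coefficient vectors for the elements of $\mathcal H$ linearly, and so identify $\mathcal H$ with a subspace of $(\mathbb R^2)^J$.

First let $2\le a<M/2$ and $b=M-a$. If $b\le q$, apply admissibility with $\chi$ the inner product. It gives orthonormal $u\in U_a$ and $v\in U_b$ that span an imputable plane. By Lemma S1,

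$$\lambda_a+\lambda_b\le\langle u,Ku\rangle+\langle v,Kv\rangle\le\Gamma. \tag{S4}$$

If $b>q$, then $\lambda_a+\lambda_b\le\lambda_1\le\Gamma$ directly. If $M$ is even, we also have $\lambda_{M/2}\le\Gamma$.

Next choose a product of $J$ lines that contains $U_1$, and let $\Pi$ be its intersection with $\mathcal H$. The product has codimension $J$, so $\dim(\Pi\cap U_i)\ge\max(1,i-J)$. Hence

$$\Gamma\ge\operatorname{tr}(P_\Pi K)=\sum_{i\le q}(\lambda_i-\lambda_{i+1})\operatorname{tr}(P_\Pi P_{U_i})\ge\lambda_1+\sum_{i\ge J+2}\lambda_i. \tag{S5}$$

The inequalities (S4), with the middle term if there is one, cover the indices $2,\dots,M-2$. Since $M-1\ge J+2$, (S5) covers all the others. There are $\lfloor M/2\rfloor$ inequalities in total, and adding them proves the claim.

*Conclusion.* The second source of admissible integers gives the upper bound in (ii). The first and third give

$$N(J,r)\le2^{s-1}+\max(0,\ J-2^s+2)\qquad\text{for every }s\ge2 .$$

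The right side equals $d_J$ when $2^s-4\le J\le2^s$, and it equals 8 when $J=11$ and $s=4$. Finally, $d_J\ge6$ for $J\ge8$, so (i) covers the remaining cases with $r\le6$. ∎

### S2.6 Proof of Theorem 4

We may take $\eta\in(0,1)$ rational. We reduce from PARTITION (Karp, 1972): given positive integers $n_1,\dots,n_m$, are there signs $a_i\in\{\pm1\}$ with $\sum_in_ia_i=0$?

*Construction.* Introduce main variables $w_1,\dots,w_r$. For each pair $s<t$, introduce separate auxiliary variables $y_i,z_i$ for $i\le m$. Let $w\in\mathbb R^d$ list all the variables, with main part $w_{\rm main}$ and auxiliary part $w_{\rm aux}$.

For each pair $s<t$, give $B$ the blocks

$$(y_i,\ w_s),\qquad(z_i,\ w_t),\qquad(y_i+z_i,\ w_s+w_t),\qquad(y_i+w_t,\ w_s+z_i)\qquad(i\le m),$$

and the block $(\sum_in_iy_i,\ w_t)$. Add a block $(v,0)$ for each variable $v$, and let $F^-$ read off the first coordinates of these last blocks.

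Apply Lemma S2 with $p=1/(2J)$. Use the scale $\epsilon$ for the main variables and $\epsilon\delta$ for the auxiliary ones, where $\delta=\eta/(mr)$ and $\epsilon\le1$ is chosen below. Let $U=\operatorname{span}(Be_1,\dots,Be_r)$. These spanning vectors are orthogonal and have equal norms.

Taking $u_i=(1-\mu_i)^{-1/2}Be_i$ for $i\le r$ in (S1), and the other $u_i$ zero, makes $K$ proportional to $P_U$. The constants used to form the outcomes depend only on $(W,\pi)$. Replacing them by fixed rational approximations changes $\rho$ by at most $\eta$, uniformly over instances. Since $\eta$ is arbitrary, it suffices to treat $K\propto P_U$.

*If a partition exists, then $\rho\ge1-\eta$.* For every pair $s<t$, impose $y_i=a_iw_s$ and $z_i=a_iw_t$. On this $r$-dimensional subspace every block of $B$ has rank at most one, so its image is imputable. On it we also have $|w_{\rm aux}|^2=m(r-1)|w_{\rm main}|^2$. By (S2), each nonzero $x$ in the image satisfies

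$$\frac{\|P_Ux\|^2}{\|x\|^2}=\frac1{1+\delta^2m(r-1)}\ge1-\eta .$$

Lemma S1 gives $\rho\ge1-\eta$.

*If $\rho>1/r+\eta$, then a partition exists.* For some $c$, the second largest eigenvalue of $P_cP_UP_c$ exceeds $\eta$. So there is an imputable plane on which $\|P_Ux\|^2\ge\eta\|x\|^2$. Choose a basis $x,x'$ of this plane whose associated vectors $w,w'$ have orthonormal main parts. By (S2),

$$|w_{\rm aux}|\le\frac1{\delta\sqrt\eta},\qquad|x-Bw|\le\frac{\epsilon}{\sqrt{p\eta}},$$

and likewise for $x'$. Since $\det(x_j,x_j')=0$, it follows that $|\det(B_jw,B_jw')|\le C\epsilon$ for all $j$. Here $C$ is a rational bound, polynomial in the norm of $B$ and in $1/p$, $1/\delta$ and $1/\eta$.

Now regard each variable as the vector in $\mathbb R^2$ of its values at $w$ and $w'$. The Cauchy–Binet formula gives $\sum_{s<t}\det(w_s,w_t)^2=1$. So some pair has $|\det(w_s,w_t)|\ge1/r$. For this pair, write

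$$y_i=\alpha_iw_s+\alpha_i'w_t,\qquad z_i=f_iw_s+f_i'w_t .$$

Divide the block determinants by $\det(w_s,w_t)$. Each of the quantities

$$\alpha_i',\qquad f_i,\qquad\alpha_i+f_i-\alpha_i'-f_i',\qquad\alpha_if_i'-(1+\alpha_i')(1+f_i),\qquad\sum_in_i\alpha_i$$

then has absolute value at most $\zeta=rC\epsilon$. Choose $\epsilon$ so that $\zeta<1/(5\sum_in_i)$. This requires only polynomially many bits.

The first three bounds give $|f_i'-\alpha_i|\le3\zeta$. The fourth then gives $|\alpha_i^2-1|\le3\zeta|\alpha_i|+4\zeta$, and hence $\big||\alpha_i|-1\big|\le4\zeta$. By the fifth,

$$\Big|\sum_in_i\operatorname{sign}(\alpha_i)\Big|\le\zeta+4\zeta\sum_in_i<1 .$$

The sum on the left is an integer, so it is zero, and the signs form a partition. The constructed distribution has polynomial size, which completes the reduction. ∎
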